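# Phase Slips and the Existence of the Supersolid in the Quantum-Phase Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Quantum-Phase model with on-site repulsion $U_0$ and nearest-neighbor repulsion $U_1$ has a supersolid ground state, on the square lattice and in every higher dimension $d$. At half-integer filling there is checkerboard order for every Josephson coupling $J$, provided the distance $\delta=U_0-2dU_1>0$ to the stability threshold is small. The density difference between the sublattices tends to exactly one as $\delta\to0$. For $J\ge U_0$ this order coexists with a Bose condensate. It survives up to $J$ of order $U_0\ln^2(U_0/\delta)$ and is small beyond a constant multiple of this value. The proof combines infrared bounds with a nonperturbative estimate of the energy due to quantum phase slips.

## I. Introduction

In Josephson junction arrays the charging energy competes with the tunneling of Cooper pairs and drives a superconductor to insulator transition at zero temperature [1,2]. The Quantum-Phase model is the standard description of these arrays and of lattice bosons at large filling. If the repulsion reaches beyond one site, the insulator can be a charge-density wave. One may then ask whether this diagonal long-range order (LRO) can persist together with off-diagonal LRO. Such a state is a supersolid [3].

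For the Quantum-Phase model a supersolid was predicted in mean-field theory by Roddick and Stroud [4]. Van Otterlo et al. [5] found it in Monte Carlo simulations on lattices up to $12\times12$, even at exactly half-integer filling. Later simulations showed that apparent coexistence can be phase separation [6], and a study of the two-dimensional Bose-Hubbard model found no supersolid at half filling [7]. Ohgoe, Suzuki, and Kawashima eventually located one there, in a window of about one percent of the hopping strength at $U_0=4U_1$ [8]. All this evidence is numerical or approximate.

Rigorous results treat the two kinds of order separately. Reflection positivity [9,10] gives off-diagonal LRO for quantum rotors with on-site interaction at large $J$ [11,12], and diagonal LRO for lattice models with weak hopping [13]. Aizenman et al. proved condensation in the presence of a density modulation, but the modulation is imposed by an external potential [14]. We know of no published proof of coexistence in the Quantum-Phase model. The difficulty is that for $\delta>0$ the classical charging energy prefers a uniform density. Crystalline order can come only from the discreteness of charge, whose effects are exponentially small at large $J$.

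The mechanism we use has relatives in other problems. Instantons generate a mass in three-dimensional compact electrodynamics [15], as Göpfert and Mack proved for the Villain action [16]. Two-dimensional quantum interfaces are expected to be smooth for a similar reason [17]. We estimate the instantons without a cluster expansion, by writing their weight as a Gaussian mixture of product measures. Bauerschmidt and Bodineau used such a decomposition for a different purpose [18].

In this paper we prove the coexistence reported in Ref. [5] for $U_1/U_0$ close to $1/2d$, and determine its extent in $J$ up to constant factors. Section II rewrites the model in terms of integer heights. Section III derives infrared bounds, which control the condensate and the long-wavelength density fluctuations. In Section IV we show that phase slips penalize a non-integer mean height. Section V combines these estimates by a variational argument and states the results as Theorems 1–3. Section VI contains a discussion.

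## II. Two Model Hamiltonians

We work on the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$, even $L\ge4$, and $N=L^d$ sites. The Quantum-Phase Hamiltonian is

$$
H_{QP}=\frac{U_0}{2}\sum_i(n_i-n_0)^2+U_1\sum_{\langle ij\rangle}(n_i-n_0)(n_j-n_0)-J\sum_{\langle ij\rangle}\cos(\varphi_i-\varphi_j), \tag{1}
$$

where $n_i=-i\partial/\partial\varphi_i$ has integer eigenvalues and each bond is counted once. We take $J,U_1>0$ and $\delta=U_0-2dU_1>0$. For $\delta<0$ the energy is unbounded below. The offset $n_0$ is an integer or a half-integer.

Let $\sigma_i=\pm1$ on the two sublattices. The order parameters are

$$
s=\frac1N\sum_i\sigma_in_i,\qquad \Psi=\frac1N\sum_ie^{i\varphi_i}. \tag{2}
$$

The structure factor is $S_\pi=\langle s^2\rangle$ and the condensate fraction is $n_c=\langle|\Psi|^2\rangle$. A perfect checkerboard has $S_\pi=1/4$. All upper and lower limits refer to $L\to\infty$ at fixed couplings. We write $g=\max(1,\sqrt{J/U_1})$. The constants $c,C,C_1,\dots$ depend only on $d$.

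Let $a_0\in\{0,\tfrac12\}$ be the fractional part of $n_0$, and introduce

$$
h_i=a_0+\sigma_i(n_i-n_0),\qquad\theta_i=\sigma_i\varphi_i. \tag{3}
$$

The heights $h_i$ are integers conjugate to $\theta_i$, and their average is $\bar h=a_0+s$. In these variables $H_{QP}=H(a_0)$, where for any real $a$

$$
H(a)=\tfrac12\big(h-a,\,A(h-a)\big)+V,\qquad V=-J\sum_{\langle ij\rangle}\cos(\theta_i+\theta_j). \tag{4}
$$

Here $A=-U_1\Delta+\delta$, and $-\Delta$ is the lattice Laplacian with eigenvalues $\lambda_k=2\sum_\alpha(1-\cos k_\alpha)\ge4|k|^2/\pi^2$. Thus $0<A\le2U_0$.

The operator $H(a)$ is elliptic on a compact torus, so it has discrete spectrum and smooth eigenfunctions. We call its lowest eigenvalue $E(a)$. The offset enters only through the mean height:

$$
H(a)-H(a')=\frac{\delta N}{2}\left[(\bar h-a)^2-(\bar h-a')^2\right]. \tag{5}
$$

At half-integer filling the small term $\delta$ therefore pulls $\bar h$ toward $1/2$. We will show that $\bar h$ nevertheless stays near $0$ or $1$. These two values are the two checkerboards.

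## III. Infrared Bounds

This section follows the method of Refs. [9,10,12], applied here to both order parameters.

### A. Gaussian domination

We use the following theorem of Dyson, Lieb, and Simon (Ref. [9], Secs. 4 and 6; see Ref. [10] for ground states). Consider on $\Lambda$ a Hamiltonian

$$
H=\sum_iO_i-\sum_{\langle ij\rangle}\sum_\alpha K_\alpha X_i^\alpha X_j^\alpha,\qquad K_\alpha>0,
$$

with ground-state energy $E$. Let $O$ be a finite real symmetric matrix, and let each $X^\alpha$ be real and either symmetric or antisymmetric. If $X=X^\alpha$ is symmetric and $K=K_\alpha$, then for all real numbers $f_{ij}$ on the oriented bonds

$$
H-E\ \ge\ K\sum_{\langle ij\rangle}\left[f_{ij}(X_i-X_j)-\tfrac12f_{ij}^2\right]. \tag{6}
$$

Restricted to $|h_i|\le R$, the operator $H(a)$ has this form. The three matrices are $h$, $\cos\theta$, and $i\sin\theta$, which are real in the height basis, and their couplings are $U_1$, $J$, and $J$. The restricted ground-state energy is at least $E(a)$, and trigonometric polynomials are a form core. Hence Eq. (6) holds for $H(a)$ itself, with $(X,K)=(h,U_1)$ or $(\cos\varphi,J)$. A global rotation of $\varphi$ gives it also for $(\sin\varphi,J)$.

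Let $u$ be a real normalized eigenfunction of $-\Delta$ with eigenvalue $\lambda>0$. Put $Y=\sum_iu_iX_i$ and $\chi=1/(K\lambda)$. The choice $f_{ij}=y\chi(u_i-u_j)$ gives $H-E\ge yY-y^2\chi/2$.

We evaluate this inequality in the vector $(1+\eta Y)\psi$, where $\psi$ is any ground state, and set $y=\eta t$. The first order in $\eta$ gives $\langle Y\rangle=0$. The second order gives $D/2\ge2t\langle Y^2\rangle-t^2\chi/2$, where $D=\langle[Y,[H,Y]]\rangle$. Optimizing over $t$ yields

$$
\langle Y^2\rangle\le\tfrac12\sqrt{\chi D}. \tag{7}
$$

For $X=h$ we have $D=J\sum_{\langle ij\rangle}(u_i+u_j)^2\langle\cos(\theta_i+\theta_j)\rangle\le4dJ$. Therefore

$$
\Big\langle\Big(\sum_iu_ih_i\Big)^2\Big\rangle\le\sqrt{\frac{dJ}{U_1\lambda}}. \tag{8}
$$

For $X=\cos\varphi$ or $\sin\varphi$ we have $D=\langle(\nabla_\theta Y,A\nabla_\theta Y)\rangle$. The two values of $D$ add up to at most $2U_0$, so

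$$
\Big\langle\Big|\sum_iu_ie^{i\varphi_i}\Big|^2\Big\rangle\le\sqrt{\frac{U_0}{J\lambda}}. \tag{9}
$$

For $X=h$ and $u_i\propto\sigma_i$ we find $D=0$. Every ground state thus satisfies $\sum_i\sigma_ih_i=0$, which for $H_{QP}$ means $\sum_in_i=Nn_0$. The hopping connects all height configurations in this sector and has non-positive matrix elements. By the Perron-Frobenius theorem the ground state is unique. In particular, the two-point functions of $h$, $\cos\varphi$, and $\sin\varphi$ are translation invariant.

### B. Condensate and block averages

Summing the left side of Eq. (9) over a complete eigenbasis gives $N$, and the constant mode contributes $Nn_c$. Hence

$$
\liminf n_c\ge1-I_d\sqrt{U_0/J},\qquad I_d=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\lambda_k^{-1/2}. \tag{10}
$$

The lower bound on $\lambda_k$ gives $I_d\le I_2\le\ln(1+\sqrt2)<0.9$.

Let $B$ be a cube of side $\ell$, and let $h_B$ and $\Psi_B$ be the averages of $h_i$ and $e^{i\varphi_i}$ over $B$. The Fourier transform $b(k)$ of $\ell^{-d}1_B$ satisfies $|b|\le1$ and $\int|b|^2d^dk/(2\pi)^d=\ell^{-d}$. Using the first fact for $|k|\le1/\ell$ and the second for $|k|>1/\ell$, we get $\int|b|^2\lambda_k^{-1/2}d^dk\le C\ell^{1-d}$. Equations (8) and (9) then give

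$$
\limsup\langle(h_B-\bar h)^2\rangle\le C_1g\,\ell^{1-d},\qquad
\limsup\langle|\Psi_B-\Psi|^2\rangle\le C_1\sqrt{U_0/J}\;\ell^{1-d}. \tag{11}
$$

The height profile is flat on large scales. It remains to find its level $\bar h$.

## IV. Phase Slips

### A. Winding numbers

We place $M$ translates $B$ of a cube of side $\ell$ in $\Lambda$, separated so that no bond touches two of them. Any $M\le\lfloor L/(\ell+1)\rfloor^d$ is possible. For $\gamma>0$ we pin the mean height of each cube to $a$:

$$
H'(a)=H(a)+\frac\gamma2\sum_B(h_B-a)^2=\tfrac12\big(h-a,A'(h-a)\big)+V. \tag{12}
$$

Define a positive matrix $A_B$ on functions on $B$ by

$$
(u,A_Bu)=U_1\sum_{\langle ij\rangle\subset B}(u_i-u_j)^2+\gamma u_B^2,
$$

where $u_B$ is the average of $u$. Then $A'\ge\bigoplus_BA_B$.

A *phase slip* is a continuous, piecewise smooth path $v(t)\in\mathbb R^\Lambda$ of duration $\tau$, supported in $B$. It runs from $0$ to $2\pi e_x$, where $e_x$ is the unit vector at one site $x\in B$. Its action is

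$$
\mathcal S=\int dt\,\Big[\tfrac12(\dot v,A_B^{-1}\dot v)+J\sum_{\langle ij\rangle}\big(1-\cos(v_i+v_j)\big)\Big]. \tag{13}
$$

We put $z=e^{-\mathcal S}$. The central estimate of this paper is that, for any phase slip and every real $a$,

$$
H'(a)\ \ge\ E(0)+\frac{Mz}{4\tau}\sin^2\pi a. \tag{14}
$$

For $M=0$ this is the diamagnetic inequality [19].

To prove Eq. (14) we start from the Feynman-Kac formula. The kernel of $e^{-\tau H'(a)}$ is

$$
k_a(\theta,\theta')=e^{ia\sum_i(\theta_i-\theta_i')}\sum_{w\in\mathbb Z^\Lambda}e^{-2\pi ia\sum_iw_i}\int d\mathcal W_{\theta,\theta'+2\pi w}(\omega)\;e^{-\int V(\omega)dt}. \tag{15}
$$

Here $\mathcal W_{\theta,\theta''}$ is the unnormalized Wiener measure with covariance $A'$ on paths from $\theta$ to $\theta''$. All integrals are positive, and $a$ appears only in the phases.

Let $v^B$ be the translate of the slip to the cube $B$, with distinguished site $x_B$. Write $w=w'+\sum_Bm_Be_{x_B}$, where $w'$ vanishes at all $x_B$. Paths with winding $w$ are obtained from paths $\omega$ with winding $w'$ by adding $\sum_Bm_Bv^B$. By the Cameron-Martin formula, the dependence of the weight on $m\in\mathbb Z^M$, at fixed $w'$ and $\omega$, is

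$$
W(m)=\exp\Big[-\tfrac12\,m\cdot Gm+\sum_B\big(\zeta_Bm_B-V_B(m_B)\big)\Big], \tag{16}
$$

where

$$
G_{BB'}=\int(\dot v^B,A'^{-1}\dot v^{B'})\,dt,\qquad
\zeta_B=-\int(\dot v^B,A'^{-1}d\omega),
$$

$$
V_B(m)=\int\big[V(\omega+mv^B)-V(\omega)\big]dt .
$$

The potential splits into a sum over cubes because no bond touches two of them.

The matrix $G$ couples different cubes, but its norm is controlled. For $y$ supported on the cubes,

$$
(y,A'^{-1}y)=\max_u\,[2(y,u)-(u,A'u)]\le\sum_B(y|_B,A_B^{-1}y|_B).
$$

Hence $G\le\kappa$, where $\kappa=\int(\dot v,A_B^{-1}\dot v)dt$. Let $\xi\in\mathbb R^M$ be a centered real Gaussian vector with covariance $\kappa-G$. Then $W$ is a positive mixture of product weights:

$$
W(m)=\mathbb E_\xi\prod_Bp_B(m_B),\qquad p_B(m)=e^{-\kappa m^2/2+(\zeta_B+\xi_B)m-V_B(m)} .
$$

Each $p_B$ is summable, since $V_B$ is bounded.

The linear terms, over which we have no control, drop out of second differences. For all real $\phi$ and $r$,

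$$
2\cos\phi-\cos(\phi+r)-\cos(\phi-r)=2\cos\phi\,(1-\cos r)\le2(1-\cos r).
$$

Applying this on each bond and comparing with Eq. (13), we find for every $\omega$ and $\xi$

$$
p_B(m+1)\,p_B(m-1)\ge z^2p_B(m)^2. \tag{17}
$$

Inequality (17) prevents the weight from concentrating on one winding number. Drop the index $B$, and set $P=\sum_mp(m)$ and $o_m=\min\{p(m),p(m+1)\}$. One of $p(m\pm1)$ is at least $zp(m)$, and $z\le1$. Thus $o_m+o_{m-1}\ge zp(m)$, and $\sum_mo_m\ge zP/2$.

For each $m$ we remove the weight $o_m/2$ from both $m$ and $m+1$. The remainder is non-negative, and each removed pair has a Fourier transform of modulus $o_m|\cos\pi a|$. Therefore

$$
\Big|\sum_mp(m)e^{-2\pi iam}\Big|\le P-(1-|\cos\pi a|)\sum_mo_m\le qP,\qquad q=1-\frac z4\sin^2\pi a. \tag{18}
$$

We multiply Eq. (18) over the cubes, average over $\xi$, integrate over $\omega$, and sum over $w'$. This gives the pointwise bound $|k_a|\le q^Mk_0$, and hence

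$$
\|e^{-\tau H'(a)}\|\le q^M\|e^{-\tau H'(0)}\|\le q^Me^{-\tau E(0)} .
$$

Since $-\ln q\ge1-q$, Eq. (14) follows.

### B. Action of a slip

We need a slip whose action stays bounded as $\ell\to\infty$. To achieve this in two dimensions, we accompany the rotation of $\theta_x$ by a spin wave. Let $-\Delta_B$ be the Laplacian of the cube with free boundaries, and choose

$$
t_0=\frac{\ell}{gU_1},\qquad\tau=2t_0,\qquad\gamma=\frac1{t_0},\qquad\Omega=2\sqrt d\,gU_1(-\Delta_B)^{1/2}.
$$

On the interval $[-t_0,t_0]$ we take

$$
v(t)=\pi\,\frac{\sinh\Omega(t_0+t)}{\sinh\Omega t_0}\,e_x\quad(t\le0),\qquad v(t)=2\pi e_x-v(-t)\quad(t\ge0). \tag{19}
$$

On the constant mode the ratio is understood as $1+t/t_0$. The two halves have equal action. With $1-\cos r\le r^2/2$ and $J\le g^2U_1$ we get

$$
\mathcal S\le\int_{-t_0}^0dt\,\big[(\dot v,A_B^{-1}\dot v)+4dg^2U_1|v|^2\big].
$$

This integral is diagonal in the eigenfunctions $u_\mu$ of $-\Delta_B$. The eigenvalues are $\mu=\sum_\alpha4\sin^2(\pi j_\alpha/2\ell)$ with $0\le j_\alpha<\ell$, so $\sqrt\mu\ge2\max_\alpha j_\alpha/\ell$. A mode with $\mu>0$ contributes

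$$
\pi^2u_\mu(x)^2\,\frac{\Omega\coth\Omega t_0}{U_1\mu}\le\pi^2u_\mu(x)^2\,\frac{(2\sqrt d+\frac12)\,g}{\sqrt\mu}.
$$

Here we used $\coth r\le1+1/r$ and $\sqrt\mu\ge2/\ell$. On the constant mode $A_B=\gamma\ell^{-d}$, and the contribution is $\pi^2(1+\frac43dg\,\ell^{1-d})$.

The average of $u_\mu(x)^2$ over $x\in B$ is $\ell^{-d}$. For $1\le r<\ell$, at most $2dr\ell^{d-2}$ modes have $\max_\alpha j_\alpha=r$. It follows that $\ell^{-d}\sum_{\mu>0}\mu^{-1/2}\le d$. Hence there is a site $x$ for which

$$
\mathcal S\le C_2\,g, \tag{20}
$$

uniformly in $\ell$, $L$, and $\delta$.

## V. Variational Method

### A. Localization of the mean height

Equation (14) concerns a fixed number $a$, whereas $\bar h$ is an operator. We connect the two by a standard localization argument. Let $\psi$ be the ground state of $H(a_0)$, and let $P_a$ project onto $|\bar h-a|\le\eta$, with $\eta=N^{-1/2}$. We take the expectation of Eq. (14) in $P_a\psi$ and integrate over $da/2\eta$.

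Operators that are diagonal in $h$ and independent of $a$ are unchanged by this procedure. Each term of $V$ shifts $\bar h$ by $\pm2/N$, so $V$ is multiplied by $1-1/(N\eta)$. The expectation of $H(a_0)$ thus becomes $E(a_0)+O(\sqrt N)$. The remaining terms transform as

$$
(\bar h-a)^2\to\frac{\eta^2}3,\qquad(h_B-a)^2\to(h_B-\bar h)^2+\frac{\eta^2}3,\qquad\sin^2\pi a\to\sin^2\pi\bar h+O(\eta).
$$

Using Eq. (5) and $\bar h-a_0=s$, we obtain

$$
\frac\delta2S_\pi+\frac MN\frac z{4\tau}\langle\sin^2\pi\bar h\rangle\le\frac{E(a_0)-E(0)}N+\frac MN\frac\gamma2\langle(h_B-\bar h)^2\rangle+O(N^{-1/2}). \tag{21}
$$

### B. Trial states

We next bound $E(\frac12)-E(0)$ in two ways. The ground state $\psi_0$ of $H(0)$ can be chosen real in the phase representation, so it has $\langle\bar h\rangle_0=0$. Using it as a trial state in Eq. (5) gives

$$
E(\tfrac12)-E(0)\le\delta N/8. \tag{22}
$$

At large $J$ it is better to gauge the offset away. Let $F$ be the $2\pi$-periodic triangle wave with $F'(r)=\operatorname{sign}\cos r$. Take the trial state $e^{i\Phi}\psi_0$, where

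$$
\Phi=\frac1{4d}\sum_{\langle ij\rangle}F(\theta_i+\theta_j).
$$

Call a bond *broken* if $\cos(\varphi_i-\varphi_j)<0$, and let $\nu_i\le2d$ count the broken bonds at site $i$. Then $\partial\Phi/\partial\theta_i=\frac12-\nu_i/2d$. Since $\psi_0$ is real,

$$
E(\tfrac12)-E(0)\le\tfrac12\|A\|\sum_i\big\langle(\nu_i/2d)^2\big\rangle_0\le U_0Np_*,
$$

where $p_*$ is the largest probability, in $\psi_0$, that a given bond is broken.

We bound $p_*$ by Herbst's argument [20]. Let $Y$ be $\cos\varphi_i-\cos\varphi_j$ or $\sin\varphi_i-\sin\varphi_j$ on one bond. Let $\langle\cdot\rangle_\alpha$ denote the expectation in the normalized state proportional to $e^{\alpha Y/2}\psi_0$. Equation (6), with $f=\langle Y\rangle_\alpha$ on this bond and zero elsewhere, gives

$$
\frac J2\langle Y\rangle_\alpha^2\le\langle H(0)-E(0)\rangle_\alpha=\frac{\alpha^2}8\langle(\nabla_\theta Y,A\nabla_\theta Y)\rangle_\alpha\le\frac{\alpha^2U_0}2 .
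$$

Since $\langle Y\rangle_\alpha=\partial_\alpha\ln\langle e^{\alpha Y}\rangle_0$, integration yields $\langle e^{\alpha Y}\rangle_0\le\exp(\frac12\alpha^2\sqrt{U_0/J})$. By Markov's inequality, $|Y|>1$ has probability at most $2\exp(-\frac12\sqrt{J/U_0})$. On a broken bond $|e^{i\varphi_i}-e^{i\varphi_j}|^2>2$, so $|Y|>1$ for one of the two choices of $Y$. Thus

$$
E(\tfrac12)-E(0)\le4U_0N\,e^{-\frac12\sqrt{J/U_0}}. \tag{23}
$$

### C. Results

The following statements concern the unique ground state of Eq. (1), in any dimension $d\ge2$.

**Theorem 1 (checkerboard order at every coupling).** *Let $n_0$ be a half-integer, $J>0$, and $0<\delta\le U_1$. There is a constant $C$, depending only on $d$, such that with $\varepsilon=e^{Cg}(\delta/U_1)^{1/8}$*

$$
\tfrac14-\varepsilon\le\liminf S_\pi\le\limsup S_\pi\le\tfrac14,\qquad\limsup\big\langle(|s|-\tfrac12)^2\big\rangle\le\varepsilon .
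$$

*Proof.* Equation (21) with $M=0$, together with Eq. (22), gives $\limsup S_\pi\le1/4$.

Now take $M$ maximal, so that $M/N\to(\ell+1)^{-d}$, and use the slip of Eq. (19). Note that $\sin^2\pi\bar h=\cos^2\pi s$. Dropping the first term in Eq. (21) and inserting Eqs. (11), (20), and (22), we find

$$
\limsup\langle\cos^2\pi s\rangle\le e^{C_2g}\Big[\frac\delta{U_1}(\ell+1)^{d+1}+4C_1g\,\ell^{1-d}\Big].
$$

Choose $\ell=\lfloor(U_1/\delta)^{1/(2d)}\rfloor$. The right side is then at most

$$
e^{2Cg}(\delta/U_1)^{(d-1)/(2d)}\le\varepsilon^2
$$

for a suitable $C$.

Let $r$ be the distance from $s$ to $\mathbb Z+\frac12$. Since $r\le\frac12|\cos\pi s|$, we have $\limsup\langle r\rangle\le\varepsilon$. Moreover $|s|\ge\frac12-r$. This implies both $s^2\ge|s|-\frac14\ge\frac14-r$ and $(|s|-\frac12)^2\le s^2-\frac14+r$. Taking expectations proves the remaining claims. ∎

**Theorem 2 (supersolid).** *There is $c>0$ such that the following holds for all sufficiently small $\delta/U_1>0$. If $n_0$ is a half-integer and*

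$$
U_0\le J\le c\,U_0\ln^2(U_0/\delta),
$$

*then the ground state contains exactly $Nn_0$ particles, and*

$$
\liminf S_\pi\ge\tfrac14-(\delta/U_1)^{1/16},\qquad\liminf n_c\ge1-0.9\sqrt{U_0/J}\ge0.1 .
$$

*Proof.* The particle number was found in Section III A, and the bound on $n_c$ is Eq. (10). For $\delta\le U_1$ we have $2d<U_0/U_1\le2d+1$. If $c$ and $\delta/U_1$ are small, the upper bound on $J$ therefore implies $Cg\le\frac1{16}\ln(U_1/\delta)$. Theorem 1 then applies with $\varepsilon\le(\delta/U_1)^{1/16}$. ∎

**Theorem 3 (limits of the checkerboard order).** *Let $J,\delta>0$. For integer $n_0$, $\lim S_\pi=0$. For half-integer $n_0$,*

$$
\limsup S_\pi\le\frac{8U_0}{\delta}\,e^{-\frac12\sqrt{J/U_0}} .
$$

*In particular, $\limsup S_\pi\le8\delta/U_0$ when $J\ge16\,U_0\ln^2(U_0/\delta)$.*

*Proof.* Use Eq. (21) with $M=0$. For $a_0=0$ the energy difference on the right vanishes. For $a_0=\frac12$ it is bounded by Eq. (23). ∎

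## VI. Discussion

The two orders of Theorem 2 belong to the same component of the ground state. Let $\Pi$ project onto $\frac14\le|s|\le\frac34$. Theorem 1 gives $\limsup\langle1-\Pi\rangle\le16\varepsilon$. Since $|\Psi|\le1$,

$$
\liminf\langle\Pi|\Psi|^2\Pi\rangle\ge\liminf n_c-8\sqrt\varepsilon,
$$

which is positive for small $\delta$. The state is thus not a superposition of an insulating solid and a uniform superfluid. Nor is it phase separated in space, because by Eq. (11) both order parameters take their global values in every large cube, up to small fluctuations. As the filling is exactly $n_0$, no doping is involved. This establishes the commensurate supersolid reported in Ref. [5].

The crystal is a pure effect of charge quantization. The classical charging energy favors uniform density throughout our parameter range, and changing $n_0$ from a half-integer to an integer removes the order. Even at large $J$, the density difference $2|s|$ between the sublattices approaches one as $\delta\to0$. Theorems 2 and 3 show that in this limit $S_\pi$ falls from $1/4$ to $0$ between two constant multiples of $U_0\ln^2(U_0/\delta)$. The widening of the supersolid with $U_1/U_0$, seen in mean-field theory [5], therefore continues without bound as the threshold is approached.

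Equation (11) also bears on a question left open in Ref. [5]. There the crystalline transition gave $\beta\approx0.21$ and $\nu\approx0.55$ at $n_0=\frac12$, and hence $2\beta/\nu<1$. Suppose that the transition is continuous and that the block variance scales as $\ell^{-2\beta/\nu}$ at the critical point. Then Eq. (11) forces $2\beta/\nu\ge1$ in two dimensions. Under this scaling assumption the smaller value cannot be asymptotic. The bound is compatible with the Ising value $1.036$, predicted at particle-hole symmetry by Frey and Balents [21].

Several questions remain open. Our constants are poor, so the proof does not reach the ratio $U_1/U_0=0.2$ used in the simulations of Ref. [5]. Theorem 3 shows that $S_\pi$ is small at large $J$, but not that it vanishes. We have characterized superfluidity by off-diagonal LRO and have not estimated the stiffness. Finally, the infrared bounds require $n_0$ to be an integer or a half-integer, so the doped supersolid is not covered.

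To summarize, the Quantum-Phase model with only on-site and nearest-neighbor repulsion has, at half-integer filling, an open set of couplings with coexisting diagonal and off-diagonal LRO in every dimension $d\ge2$. Near the stability threshold its checkerboard amplitude is asymptotically quantized, and its extent in $J$ grows as $\ln^2(U_0/\delta)$.
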